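\documentclass[12pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\textup{(\alph*)},leftmargin=*}
\newcommand{\tl}{\widetilde}
\newcommand{\zetahat}{\widehat{\zeta}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\E}{\mathbb{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
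\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}

\title[Triple points and cubic orders]{Multiple Rogers--Ramanujan type sums for triple points and cubic orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, in every rank, the Quot and finitized Coh zeta functions of all reduced plane curve singularities of multiplicity at most three over a finite residue field. These include $y^3=x^b$ for every $b$, with all Galois twists, and they lead to all cubic orders. The formulas of Chern, Huang and Jiang for quadratic orders are the case of multiplicity two. For the same singularities we prove the point-count form of the master polynomial conjecture of Huang, Jiang and Oblomkov. The proof weights each lattice by its number of generators. Matlis duality and the functional equation then give enough values of the weighted series to recover it by interpolation.
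\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Counting submodules of a free module over a curve singularity produces $q$-series of Rogers--Ramanujan type. For double points, these series are the Andrews--Gordon and Bressoud sums. This paper treats triple points, most of which have wild representation type.

For a module $M$ over a commutative ring $R$, the \emph{Quot zeta function} is
\[
\zeta^R_M(s):=\sum_{L\subseteq M}|M/L|^{-s},
\]
where $L$ runs over the submodules of finite index. The \emph{finitized Coh zeta function} is $\zetahat_{R,n}(s):=\zeta^R_{R^n}(s+n)$. As $n\to\infty$, it tends to the \emph{Coh zeta function} $\zetahat_R(s)=\sum_Q|\Aut Q|^{-1}|Q|^{-s}$, a sum over the classes of finite modules \cite{HJ}. We write
\[
t:=q^{-s},\qquad z:=q^{-1},\qquad (x;y)_n:=\prod_{i=0}^{n-1}(1-xy^i),\qquad (x)_n:=(x;z)_n,
\]
and $\qbinom{n}{r}$ is the Gaussian binomial coefficient in base $z$.

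A \emph{germ} is a ring $R=S/(f)$, where $S$ is a complete regular local ring of dimension two with residue field $\Fq$, and $f$ is a nonzero squarefree nonunit. Mixed characteristic is allowed. Let $d$ be the multiplicity of $R$, let $\tl R$ be its normalization, and write $|\tl R/R|=q^\delta$. If the residue fields of $\tl R$ have degrees $r_1,r_2,\ldots$ over $\Fq$, put
\[
P(x):=\prod_i(1-x^{r_i}),\qquad P^\circ(x):=\frac{P(x)}{1-x}.
\]
When $d\le3$ we can write $P^\circ(x)=(1-\epsilon_1x)(1-\epsilon_2x)$, where each $\epsilon_i$ is zero or a root of unity. For a double point we take $\epsilon_2=0$, and $\epsilon_1=0,1,-1$ in the ramified, split and inert cases. Finally, for $M=R^n$ or $\tl R^n$, let $\nu^R_M(s):=\zeta^R_M(s)/\zeta^{\tl R}_{\tl R^n}(s)$.

The inert case of the following formula is the main theorem of Chern and Huang.

\begin{theorem}[\cite{HJ,Che,CH}]\label{thm:known}
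Let $R$ be a ramified, split or inert quadratic order over $\Fq[[x]]$ with $\delta=m\ge1$. Then
\[
\zetahat_{R,n}(s)=\frac{(z)_n}{(tz)_n}\sum_{n\ge n_m\ge\cdots\ge n_1\ge0}\frac{t^{2\sum n_i}z^{\sum n_i^2}}{(z)_{n-n_m}\cdots(z)_{n_2-n_1}(z)_{n_1}(\epsilon_1tz)_{n_1}}.
\]
\end{theorem}

Less is known in higher multiplicity. For $y^a=x^b$ with $\gcd(a,b)=1$, Huang, Jiang and Oblomkov \cite{HJO} computed $\zeta^R_{\tl R^n}(s)$, and hence the single value $\zetahat_{R,n}(0)$. Its limit in $n$ is an infinite product by Huang, Lau and Ono \cite{HLO}, and Oblomkov \cite{Obl} extended the results on this value to all plane branches. For the function $\zetahat_{R,n}(s)$ itself, even the polynomiality in $q$ of the underlying point counts is left open in \cite{HJO} when $3\le a<b$. In rank one, Gorenstein cubic orders are studied in \cite{DE}.

Our formula is built from one hypergeometric term. For $j,l\ge0$ with $j+l\le n$, let
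\begin{align}\label{eq:K}
K^{\delta}_{n,j,l}(t,u):={}&\frac{(-1)^l(tu^2)^j(tu)^{(\delta+1)l}\,z^{j^2+4jl+(\delta+1)l^2+\binom l2}\,(z)_n}{(z)_{n-j-l}(z)_j(z)_l}\notag\\
&\times\frac{(1-tuz^{j+2l})(tu)_{j+l}}{(tu)_{n+l+1}}\prod_{i=1}^2\frac{(\epsilon_itz)_n\,(\epsilon_iu^{-1};z^{-1})_l}{(\epsilon_itz)_{j+l}}.
\end{align}
For a germ $R$ with $d\le3$ and blow-up $B$, define
\begin{equation}\label{eq:H}
H_{R,n}(z,t,u):=\begin{cases}
1,&d=1,\\[2pt]
\sum_{l}K^\delta_{n,0,l}(t,u),&d=2,\\[4pt]
\sum_{j,l}K^\delta_{n,j,l}(t,u)\,H_{B,j}(z,tz^l,uz^l),&d=3.
\end{cases}
\end{equation}
The ring $B$ has at most one singular local factor. We let $H_{B,j}$ be the function attached to that factor, or $1$ if there is none.

\begin{theorem}\label{thm:main}
For every germ $R$ of multiplicity at most three and every $n\ge0$,
\[
\zetahat_{R,n}(s)=\frac{H_{R,n}(z,t,t)}{(tz)_n(\epsilon_1tz)_n(\epsilon_2tz)_n}.
\]
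\end{theorem}

For example, let $f=y^3-x^{3m+1}$, or $f=x^{3m}\varphi(y/x^m)$ with $\varphi$ a separable cubic over $\Fq$. Then \eqref{eq:H} unfolds to the $2m$-fold sum
\[
H_{R,n}(z,t,u)=\sum_{\substack{j_1,\ldots,j_m\\l_1,\ldots,l_m}}\prod_{i=1}^mK^{3i}_{j_{i+1},j_i,l_i}\bigl(tz^{l_{i+1}+\cdots+l_m},uz^{l_{i+1}+\cdots+l_m}\bigr),\qquad j_{m+1}:=n.
\]
Already for $y^3=x^4$ this gives
\[
\zetahat_R(s)=\frac{1}{(tz)_\infty(t^2)_\infty}\sum_{j,l\ge0}\frac{(-1)^lt^{3j+8l}z^{(j+2l)^2+\binom l2}(1-t^2z^{j+2l})(t^2)_{j+l}}{(z)_j(z)_l}.
\]

Theorem~\ref{thm:main} uses only the diagonal $u=t$. Chern and Huang \cite[Section~6]{CH} observed that, for quadratic orders, one trivariate polynomial interpolates $\nu^R_{R^n}$ and $\nu^R_{\tl R^n}$. The \emph{master polynomial conjecture} of \cite{HJO} predicts such a polynomial, with six properties, for every plane curve germ. We prove all six, for point counts, when $d\le3$.

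\begin{theorem}\label{thm:master}
Let $R$ be a germ of multiplicity at most three. Then $H_{R,n}\in\Z[z,t,u]$, and the following hold.
\begin{enumerate}
\item $H_{R,n}(z,t,u)=z^{\delta n^2}(tu)^{\delta n}H_{R,n}(z,z^{-n}u^{-1},z^{-n}t^{-1})$.
\item $\nu^R_{R^n}(s)=H_{R,n}(q^{-1},q^nt,q^nt)$ and $\nu^R_{\tl R^n}(s)=H_{R,n}(q^{-1},q^nt,q^n)$.
\item The coefficientwise limit $H_{R,\infty}$ exists, and it converges for $|z|<1$ and all $t,u\in\mathbb C$.
\item $H_{R,1}\in\Z[zt,u]$.
\item $H_{R,\infty}(z,1,1)=\prod_{i\ge1}(1-z^i)^{-\rho(i)}$ for a periodic function $\rho$.
\item If $r\mid n$ and $\zeta_r$ is a primitive $r$-th root of unity, then
\[
H_{R,n}(\zeta_r,t,u)=H^{(r)}_{R,1}(1,t^r,u^r)^{n/r}.
\]
The superscript means that every $\epsilon_i$ in \eqref{eq:H} is replaced by $\epsilon_i^r$, which changes nothing when all branches are rational.
\end{enumerate}
\end{theorem}

The main assertion is (b), a rank-$n$ form of the Hilb-vs-Quot relation of Kivinen and Trinh \cite{KT}. Part (e) reduces to known identities.

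To prove Theorem~\ref{thm:main}, we give a lattice with $\mu$ generators the weight $(a;q)_\mu$. After a common factor is removed, the weighted zeta function of $R^n$ is a polynomial in $a$ of degree at most $(d-1)n$. Matlis duality expresses $n$ of its values through lower ranks, and the functional equation gives $n$ more. For $d=3$ one further datum is needed, and the blow-up supplies the leading coefficient. A similar use of symmetry and interpolation appears in the work of Huang, Jiang and Oblomkov on the curves $x^iy^j=0$ \cite{HJO2}. Our results do not settle multiplicity four or more, and we do not lift them to the Grothendieck ring of varieties.

\subsection*{Plan of the paper}
Section~\ref{sec:prelim} collects facts on blow-ups and zeta integrals. Section~\ref{sec:sym} establishes the two symmetries of the weighted zeta function. Section~\ref{sec:interp} solves the resulting interpolation problem and proves Theorem~\ref{thm:main}. Section~\ref{sec:master} proves Theorem~\ref{thm:master}. Section~\ref{sec:cubic} treats the cubic orders that are not planar and describes what remains in higher multiplicity.

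\section{Preliminaries}\label{sec:prelim}

\subsection{Lattices and blow-ups}
Let $R$ be a germ with maximal ideal $\m$ and total ring of fractions $K$. Write $\ell(Q):=\log_q|Q|$. A \emph{lattice} of rank $n$ is a finitely generated $R$-submodule $L\subseteq K^n$ that spans $K^n$, and $\mu(L):=\ell(L/\m L)$ is its number of generators. Only finitely many lattices satisfy $\tl RL=\tl R^n$, so there are finitely many isomorphism classes in each rank. Put
\[
[x]_n:=\prod_{i=0}^{n-1}P(xq^i),\qquad [x]^\circ_n:=\prod_{i=0}^{n-1}P^\circ(xq^i)=\frac{[x]_n}{(x;q)_n}.
\]
Solomon's formula \cite{Sol} states that $\zeta^{\tl R}_{\tl R^n}(s)=1/[t]_n$.

Normalize Haar measure on $K$ by $\vol\tl R=1$, and fix an additive character for which $\tl R$ is its own annihilator. The annihilator $L^\perp$ of a lattice satisfies $\vol L\cdot\vol L^\perp=1$. Since $R$ is Gorenstein, $R^\perp=c^{-1}R$ for some $c\in K^\times$. Hence $\vol(c\tl R)=z^{2\delta}$ and $\Hom_R(L,R)=cL^\perp$. The next lemma is standard.

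\begin{lemma}\label{lem:blowup}
Let $B$ be the blow-up of $R$ at $\m$, and let $L$ be a lattice of rank $n$.
\begin{enumerate}
\item $\mu(L^\perp)=\mu(L)$.
\item $\m B=\xi B$ for some $\xi$ with $\ell(B/\xi B)=d$. Moreover, $(R:B)=\m^{d-1}=\xi^{d-1}B$ and $\ell(B/R)=\ell(R/\m^{d-1})=\binom d2$.
\item $n\le\mu(L)\le dn$, and $\mu(L)=dn$ if and only if $BL=L$.
\item If $d=3$, then $A:=(R:\m)$ is a local ring with maximal ideal $\xi B$ and residue field $\Fq$, and $\ell(A/R)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The minimal $S$-resolution of $L$ is a square matrix of size $\mu(L)$. Its transpose is a minimal presentation of $\Ext^1_S(L,S)\simeq\Hom_R(L,R)$, which gives (a).

The ideal $\m B$ is invertible, hence principal. The rest of (b) and (c) can be checked after an unramified extension of $S$. We may therefore choose parameters $x,y$ such that $f\in y^d+x(x,y)^{d-1}$, up to a unit. Then $\m^d=x\m^{d-1}$ and $B=R[y/x]=x^{1-d}\m^{d-1}$. We have $\ell(L/xL)=dn$, so $\mu(L)\le dn$, with equality exactly when $yL\subseteq xL$. This proves (c). Also $\ell(B/R)=d(d-1)-\binom d2=\binom d2$. By duality $(R:B)$ has colength $\binom d2$ in $R$, and it contains $\m^{d-1}$. This proves (b).

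In (d), $A=(\m:\m)$ is a subring of $B$, and $\ell(A/R)=1$ by duality. It contains $\xi B$ because $\m\xi B=\m^2$. Finally, $\ell(A/\xi B)=3-2=1$, and $\xi$ is topologically nilpotent.
\end{proof}

The ring $B$ is a finite product of germs over extensions of $\Fq$, and the notation $\delta$, $P$, $[x]_n$ extends to such products. The \emph{total multiplicity} of a product is the sum of the multiplicities of its factors, each weighted by the degree of its residue field. That of $B$ is at most $\ell(B/\xi B)=d$. A product of total multiplicity at most three has at most one singular factor, and this factor has residue field $\Fq$.

\subsection{Zeta integrals}
Let $k\ge n$. For $g\in\Mat_{n\times k}(K)$, put $\|g\|:=\vol(g\tl R^k)$. For a lattice $L\subseteq K^k$ and $\sigma>n-1$, define
\[
J_n(L;z^\sigma):=\frac{[z^\sigma]_n}{[z^k]_n}\int\|g\|^{\sigma-k}\,dg,
\]
where the integral is over the matrices whose rows lie in $L$. The following is a rectangular form of the functional equation of Godement and Jacquet \cite{GJ}.

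\begin{lemma}\label{lem:FE}
The function $J_n(L;v)$ is a Laurent polynomial in $v$. It satisfies $J_n(\tl R^k;v)=1$ and
\[
J_n(L;v)=(\vol L)^nJ_n(L^\perp;z^k/v).
\]
\end{lemma}

\begin{proof}
Define $J(\varphi;v)$ in the same way for any locally constant, compactly supported function $\varphi$ on $\Mat_{n\times k}(K)$. It suffices to show that $J(\varphi;v)$ is a Laurent polynomial equal to $J(\widehat\varphi;z^k/v)$, where $\widehat\varphi$ is the Fourier transform.

Averaging over right multiplication by $\GL_k(\tl R)$ changes neither side. The averaged function depends only on the $\tl R$-span of the columns of $g$ modulo a fixed small lattice. By M\"obius inversion it is a finite linear combination of the indicator functions $\varphi_N$ of the sets $N^k$, where $N\subseteq K^n$ is an $\tl R$-lattice.

Let $\vol N=z^b$. The probability that $k$ random vectors of an $\tl R$-lattice of rank $n$ generate it is $[z^k]_n$. Sorting $g$ by its column span and using Solomon's formula, we get $J(\varphi_N;v)=v^b$. Since $\widehat{\varphi_N}=z^{bk}\varphi_{N^\perp}$, we also get $J(\widehat{\varphi_N};z^k/v)=v^b$.
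\end{proof}

\subsection{Gaussian elimination}\label{sec:gauss}
Let $I$ be a compact local ring with maximal ideal $\mathfrak n$ and residue field $\Fq$. A Haar-random $g\in\Mat_{n\times k}(I)$ has rank $r$ modulo $\mathfrak n$ with probability
\[
\pi_{n,k}(r):=\qbinom nr(z^k;q)_r\,z^{(n-r)(k-r)}.
\]
Given this event, row and column operations bring $g$ to the form $1_r\oplus g'$, and the Schur complement $g'$ is Haar-random in $\Mat_{(n-r)\times(k-r)}(\mathfrak n)$. The probabilities sum to $1$ for every $k$, so
\begin{equation}\label{eq:total}
\sum_r\qbinom nr(x;q)_r(xq^r)^{n-r}=1.
\end{equation}

\section{Symmetries of a weighted Quot zeta function}\label{sec:sym}

The multiplicity is arbitrary in this section. For a lattice $M$, put
\[
\Phi_M(v,a):=\sum_{L\subseteq M}v^{\ell(M/L)}(a;q)_{\mu(L)},
\]
so that $\Phi_M(t,0)=\zeta^R_M(s)$.

\subsection{Matlis duality}
Let $D$ be the Pontryagin dual of $R$. For lattices $M,M'$ and an $R$-bilinear map $\phi\colon M\times M'\to D$, the quotients of $M$ and $M'$ by the two radicals of $\phi$ are finite and dual to each other. Let $\rk\phi$ be their common value of $\ell$, and put
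\[
\Sigma_{M,M'}(a):=\sum_\phi a^{\rk\phi}=\Sigma_{M',M}(a).
\]

\begin{lemma}\label{lem:matlis}
For integers $i,k\ge0$, we have
\begin{align}
\Phi_M(v,vz^i)&=\Sigma_{M,R^i}(vz^i),\label{eq:matlis}\\
\Sigma_{M,M'}(z^k)&=\E\,\bigl|M\otimes_R\bigl(M'/(Rg_1+\cdots+Rg_k)\bigr)\bigr|,\label{eq:expect}
\end{align}
where $g_1,\ldots,g_k$ are independent Haar-random vectors of $M'$.
\end{lemma}

\begin{proof}
Sum $(-a)^rq^{\binom r2}v^{\ell(M/L)}$ over all pairs with $\m L\subseteq L'\subseteq L\subseteq M$, where $r=\ell(L/L')$. By the $q$-binomial theorem, summing first over $L'$ gives $\Phi_M(v,a)$. Summing first over $L$ gives
\[
\sum_{L'\subseteq M}v^{\ell(M/L')}(a/v;q)_{\dim\operatorname{soc}(M/L')}.
\]
The maps $\phi\colon M\times R^i\to D$ with left radical $L'$ are the injections $M/L'\to D^i$. There are $|M/L'|^i(z^i;q)_{\dim\operatorname{soc}(M/L')}$ of them, which proves \eqref{eq:matlis}.

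The right radical of $\phi$ contains $g_1,\ldots,g_k$ with probability $z^{k\rk\phi}$. Hence both sides of \eqref{eq:expect} equal the expected number of $\phi$ that vanish on these vectors.
\end{proof}

The proof did not use that $R$ is planar.

\subsection{The normalized series}
In rank $n$, put $w:=z^n/v$ and
\begin{equation}\label{eq:F}
F_n(v,w;a):=w^{\delta n}\,\frac{[v]_n}{(a;q)_n}\,\Phi_{R^n}(v,a).
\end{equation}

\begin{proposition}\label{prop:three}
The series $F_n$ is a Laurent polynomial in $v$, and a polynomial in $a$ of degree at most $(d-1)n$. It has the following properties.
\begin{enumerate}
\item $F_n(v,w;a)=F_n(w,v;a)$.
\item For $0\le i<n$,
\begin{equation}\label{eq:nodes}
F_n(v,w;vz^i)=w^{\delta(n-i)}[v]^\circ_{n-i}\,F_i(q^{n-i}v,w;vz^i).
\end{equation}
\item If $d=3$ and $v=z^\sigma$, the coefficient of $a^{2n}$ in $F_n$ is $q^{n(n-1)}w^{(\delta-3)n}\nu^B_{B^n}(\sigma)$.
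\end{enumerate}
\end{proposition}

\begin{proof}
The assertion about $a$ follows from Lemma~\ref{lem:blowup}(c). For (a) we treat one isomorphism class at a time, following Bushnell and Reiner \cite{BR}. Let $Z_L(v)$ be the sum of $v^{\ell(R^n/L')}$ over the sublattices $L'\simeq L$ of $R^n$. These are the lattices $gL$, where $g\in\GL_n(K)$ has rows in $cL^\perp$. Let $\omega_L$ be the measure of $\Aut L$ for the Haar measure $dg/\|g\|^n$. For $v=z^\sigma$ we get
\begin{align*}
Z_L(v)&=\frac1{\omega_L}\int\bigl(\|g\|\,z^{-\delta n}\vol L\bigr)^\sigma\frac{dg}{\|g\|^n}\\
&=\frac{[z^n]_n}{[v]_n}\,v^{\delta n}\,\frac{(\vol L)^\sigma}{\omega_L}\,J_n(L^\perp;v).
\end{align*}
So $[v]_nZ_L(v)$ is a Laurent polynomial. Transposition shows that $\omega_{L^\perp}=\omega_L$, and Lemma~\ref{lem:FE} with $k=n$ gives
\[
v^{-\delta n}[v]_nZ_L(v)=w^{-\delta n}[w]_nZ_{L^\perp}(w).
\]
Multiply by $(a;q)_{\mu(L)}=(a;q)_{\mu(L^\perp)}$ and sum over the classes. This proves (a).

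By \eqref{eq:matlis} and the symmetry of $\Sigma$,
\[
\Phi_{R^n}(v,vz^i)=\Sigma_{R^n,R^i}(vz^i)=\Phi_{R^i}(q^{n-i}v,vz^i).
\]
Part (b) follows, since $[v]_n=[v]_{n-i}[q^{n-i}v]_i$ and $(vz^i;q)_n=(vz^i;q)_i(v;q)_{n-i}$.

In (c), only lattices with $\mu(L)=3n$ contribute. By Lemma~\ref{lem:blowup}, they are the $B$-sublattices of $\m^2R^n\simeq B^n$, which has colength $3n$ in $R^n$. The leading coefficient of $(a;q)_{3n}/(a;q)_n$ is $q^{4n^2-n}$. The required coefficient is therefore $q^{4n^2-n}v^{3n}w^{\delta n}\nu^B_{B^n}(\sigma)$, and $(vw)^{3n}=q^{-3n^2}$.
\end{proof}

\section{Interpolation in the variable $a$}\label{sec:interp}

\subsection{Admissible sequences}
We consider sequences indexed by a \emph{level} $n\ge0$, whose terms are polynomials in $a$ with coefficients rational in $v$ and $w$. The variables $v,w$ may be independent, or they may be tied in level $n$ by $vw=z^{n+k_0}$ for a fixed integer $k_0$. The arguments below apply in both settings.

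Define two commuting operators, each raising the level by one and fixing $a$:
\[
(\X_\delta h)(v,w):=w^\delta P(v)\,h(qv,w),\qquad(\Y_\delta h)(v,w):=v^\delta P(w)\,h(v,qw).
\]
A superscript $\circ$ means that $P$ is replaced by $P^\circ$. We omit the subscript when it is $\delta$. Put
\[
p:=v/w,\qquad D_{k,l}:=(pz^l;q)_k\,(p^{-1}z^k;q)_l.
\]

\begin{definition}
A sequence $F=(F_n)$ is \emph{admissible} for $(\delta,P)$ if $F_0=1$, each $F_n$ is symmetric in $v$ and $w$, and \eqref{eq:nodes} holds.
\end{definition}

Condition \eqref{eq:nodes} says that $F_n=(\X^\circ)^{n-i}F_i$ at $a=vz^i$. It resembles the conditions imposed by colored differentials in knot homology \cite{GGS}.

\begin{theorem}\label{thm:expansion}
A sequence $F$ is admissible if and only if
\begin{equation}\label{eq:expansion}
F_n=\sum_{k+j+l=n}\frac{(z)_n}{(z)_k(z)_j(z)_l}\,\frac{(a/v;q)_{j+l}\,(a/w;q)_{j+k}}{D_{k,l}}\,(\X^\circ)^k(\Y^\circ)^lh_j
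\end{equation}
for a sequence $h$ that is symmetric in $v,w$ and has $h_0=1$. This sequence is unique. Suppose moreover that $\deg_aF_n\le(d-1)n$ for all $n$.
\begin{enumerate}
\item If $d\le2$, then $h_n=0$ for $n\ge1$.
\item If $d\ge3$, then $\deg_ah_n\le(d-3)n$ and
\[
[a^{(d-3)n}]\,h_n=(vw)^nz^{n(n-1)}\,[a^{(d-1)n}]\,F_n.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $c_{k,j,l}(v,w;a)$ be the coefficient of $(\X^\circ)^k(\Y^\circ)^lh_j$ in \eqref{eq:expansion}. Fix $0\le i<n$ and put $r=n-i$. We claim that
\begin{equation}\label{eq:c}
c_{k,j,l}(v,w;vz^i)=\begin{cases}0,&k<r,\\c_{k-r,j,l}(q^rv,w;vz^i),&k\ge r.\end{cases}
\end{equation}
If $k<r$, then $j+l>i$ and $(z^i;q)_{j+l}=0$. If $k\ge r$, the two sides share the factor
\[
\frac{(z)_n(z)_i}{(z)_k(z)_{k-r}(z)_j(z)_l\,(p^{-1}z^k;q)_l}.
\]
What remains is the identity
\[
\frac{(pz^i;q)_{j+k}}{(pz^l;q)_k}=\frac{(pz^i;q)_{j+k-r}}{(pz^{l-r};q)_{k-r}},
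\]
which follows by cancelling $(pz^l;q)_r$ on the left. This proves \eqref{eq:c}.

By \eqref{eq:c}, the right side of \eqref{eq:expansion} satisfies \eqref{eq:nodes}. It is symmetric, because exchanging $v$ and $w$ exchanges $k$ and $l$. So it is admissible.

Conversely, let $F$ be admissible, and suppose that $h_0,\ldots,h_{n-1}$ have been found. Subtract from $F_n$ the terms of \eqref{eq:expansion} with $j<n$. By \eqref{eq:c}, the difference vanishes at $a=vz^i$ for $0\le i<n$. By symmetry it also vanishes at $a=wz^i$. These $2n$ points are distinct, so the difference equals $(a/v;q)_n(a/w;q)_nh_n$ for a unique symmetric polynomial $h_n$.

The degree bounds follow by induction. If $d\le2$, the difference has degree at most $n<2n$, so it is zero. If $d\ge3$, a term with $j<n$ has degree at most $n+(d-2)j<(d-1)n$. Then (b) follows by comparing leading coefficients.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof-main}
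We first convert \eqref{eq:expansion} to the variables of \eqref{eq:K}. In level $n=k+j+l$, put $v=tz^n$ and $w=u^{-1}$. In level $j$, the point $(v',w')=(q^kv,q^lw)$ then corresponds to $(tz^l,uz^l)$. We have
\begin{gather*}
\frac1{D_{k,l}}=(-tu)^lz^{(j+l)l+\binom l2}\,\frac{(1-tuz^{j+2l})(tu)_{j+l}}{(tu)_{n+l+1}},\\
[v]^\circ_k[w]^\circ_l=\prod_{i=1}^2\frac{(\epsilon_itz)_n(\epsilon_iu^{-1};q)_l}{(\epsilon_itz)_{j+l}},\\
w^{-\delta n}\cdot w^{\delta k}v'^{\,\delta l}\cdot(v'w')^jw'^{\,(\delta-3)j}=(tuz^l)^{\delta l}(tu^2z^{j+3l})^j.
\end{gather*}
Multiplying these, we find that if $h_j=(vw)^jw^{(\delta-3)j}\eta_j(t,u)$ for all $j$, then
\begin{equation}\label{eq:convert}
w^{-\delta n}F_n(v,w;0)=\sum_{j,l}K^\delta_{n,j,l}(t,u)\,\eta_j(tz^l,uz^l).
\end{equation}

Now let $F$ be the sequence \eqref{eq:F}, so that $u=t$. The left side of \eqref{eq:convert} is $[tz^n]_n\zetahat_{R,n}(s)$, and $[tz^n]_n=(tz)_n(\epsilon_1tz)_n(\epsilon_2tz)_n$. The case $d=1$ is Solomon's formula. Otherwise we apply Theorem~\ref{thm:expansion}, as Proposition~\ref{prop:three} allows. If $d=2$, then $\eta_j=0$ for $j\ge1$, as required. If $d=3$, then $h_j$ is free of $a$, and Proposition~\ref{prop:three}(c) gives $\eta_j(t,t)=\nu^B_{B^j}(s+j)$. The regular factors of $B$ contribute $1$ to this function. By induction on $\delta$ it equals $H_{B,j}(z,t,t)$, and \eqref{eq:convert} becomes \eqref{eq:H}.\qed

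\section{The master polynomial}\label{sec:master}

From now on $z$, $v$ and $w$ are independent variables, except when we compare with lattice counts. We still write $q=z^{-1}$.

\subsection{Three operator identities}
Identify a sequence $h$ with the formal sum $\sum_nh_n/(z)_n$, graded by level. For an operator $\mathsf T$ raising the level by one, put $\e(\mathsf T):=\sum_r\mathsf T^r/(z)_r$. Thus $(\e(\mathsf T)h)_n=\sum_r\qbinom nr\mathsf T^rh_{n-r}$. Let $\one:=(1,0,0,\ldots)$. We use the expressions
\[
v^n,\qquad w^n,\qquad\Theta:=(vw)^n,\qquad\Lambda:=(v;q)_n(w;q)_n
\]
for the operators that multiply level $n$ by these quantities. Define
\[
\M[\varphi]:=\frac{\varphi(v,w)}{1-p}\,\X_\delta+\frac{\varphi(w,v)}{1-p^{-1}}\,\Y_\delta,\qquad\A_\delta:=\M[1].
\]
These are versions, in two variables, of the $Q$-system operators of Di Francesco and Kedem \cite{DK}.

\begin{lemma}\label{lem:operators}
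The following identities hold, and the first two also hold with $P^\circ$ in place of $P$:
\begin{gather}
\e(\A)=\sum_{k,l\ge0}\frac{1}{(z)_k(z)_lD_{k,l}}\,\X^k\Y^l,\label{eq:op1}\\
\e(\A_\delta)\one=\e(\X_\delta)\,v^n\,\e(\A_{\delta-1})\one,\label{eq:op2}\\
\e(\A_\delta)\,\Lambda\Theta\,\e(\A^\circ_{\delta-3})=\e(\X_\delta)\,\e(\Y_\delta)\,\Theta\,\e(\A_{\delta-3})\,\Lambda.\label{eq:op3}
\end{gather}
\end{lemma}

\begin{proof}
Since $\X p=qp\X$ and $\Y p=zp\Y$, identity \eqref{eq:op1} follows by induction on $k+l$ from
\[
\frac{(1-z^k)(1-pz^l)}{1-p}+\frac{(1-z^l)(1-p^{-1}z^k)}{1-p^{-1}}=1-z^{k+l}.
\]

Expand both sides of \eqref{eq:op2} by \eqref{eq:op1}. The term of $\X_\delta^r\,\X_{\delta-1}^{k-r}\Y_{\delta-1}^l$ on the right equals the term of $\X_\delta^k\Y_\delta^l$ on the left times $\qbinom kr(x;q)_r(xq^r)^{k-r}$, where $x=pz^l$. So \eqref{eq:op2} follows from \eqref{eq:total}.

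For \eqref{eq:op3} we use a general fact. Suppose that $\mathsf{TS}-z\mathsf{ST}=(1-z)\mathsf C$, where $\mathsf C$ commutes with $\mathsf S$ and $\mathsf T$. For a scalar $x$ we then have $\mathsf T\e(x\mathsf S)=\e(zx\mathsf S)\mathsf T+x\mathsf C\e(x\mathsf S)$. Together with $(1-x\mathsf S)\e(x\mathsf S)=\e(zx\mathsf S)$, this shows that $E(x):=\e(x\mathsf S)\e(x\mathsf T)$ satisfies
\[
E(zx)=\bigl(1-x(\mathsf S+\mathsf T)+x^2\mathsf C\bigr)E(x).
\]
Hence $\e(\mathsf S)\e(\mathsf T)$ depends only on $\mathsf S+\mathsf T$ and $\mathsf C$.

Put $\B:=-\M[p]$ and $\B':=\M[vp]$. Then $\A+\B=\X+\Y$, and $\X\Y$ commutes with $\A$ and $\B$. We claim that
\begin{equation}\label{eq:comm}
\B\A-z\A\B=(1-z)\X\Y,\qquad\B'\B=z\B\B'.
\end{equation}
In $\B\A$, $\A\B$, $\B'\B$ and $\B\B'$, the coefficients of $\X^2$ are
\[
-p,\qquad-qp,\qquad-qvp^2,\qquad-q^2vp^2,
\]
each divided by $(1-p)(1-qp)$. Those of $\Y^2$ are obtained by exchanging $v$ and $w$. Those of $\X\Y$ are
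\[
1-z(p^{-1}+1+p),\qquad z^2-z(p^{-1}+1+p),\qquad-z^2(v+w),\qquad-z(v+w),
\]
each divided by $(1-zp)(1-zp^{-1})$. This gives \eqref{eq:comm}.

Let $\lambda$ multiply level $n$ by $q^{1-n}/(vw)$. It commutes with $\X$ and $\Y$. The general fact now yields
\[
\e(\A)\e(\B)=\e(\X)\e(\Y),\qquad\e(\B)\e(\lambda\B')=\e(\B+\lambda\B').
\]
From the definitions, $\Theta\X_{\delta-3}\Theta^{-1}=\lambda vp\,\X_\delta$ and $\Lambda\X^\circ\Lambda^{-1}=(1-(\lambda v)^{-1})\X$, and symmetrically for $\Y$. Therefore
\[
\Theta\A_{\delta-3}\Theta^{-1}=\lambda\B',\qquad\Lambda\Theta\A^\circ_{\delta-3}\Theta^{-1}\Lambda^{-1}=\B+\lambda\B'.
\]
So both sides of \eqref{eq:op3} equal $\e(\X)\e(\Y)\e(\lambda\B')\Theta\Lambda$.
\end{proof}

\subsection{The master sequence}
Let $R$ be a product of germs of total multiplicity $d\le3$. We define a sequence $F^R$ by induction on $\delta$.
\begin{itemize}[leftmargin=*]
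\item If $R$ is regular, put $F^R_n:=[a]^\circ_n$.
\item If $R$ is a singular germ, define $F^R$ by \eqref{eq:expansion}, with $h=\one$ if $d=2$ and $h=\Theta F^B|_{a=0}$ if $d=3$.
\item If $R=R_1\times R_2$, with $R_1$ a singular germ and $R_2$ regular, multiply $F^{R_1}_n$ by the factor $[a]_n$ of $R_2$.
\end{itemize}
Each $F^R$ is admissible for the data $(\delta,P)$ of $R$, by Theorem~\ref{thm:expansion} and the identity $[vz^i]_n=[vz^i]_i[v]_{n-i}$. Also $\deg_aF^R_n\le(d-1)n$. So the sequence $h^R$ attached to $F^R$ is free of $a$, and $h^R=\one$ if $d\le2$. For a germ, \eqref{eq:convert} and \eqref{eq:H} give
\begin{equation}\label{eq:HF}
H_{R,n}(z,t,u)=u^{\delta n}F^R_n(tz^n,u^{-1};0).
\end{equation}

Put $G^R:=F^R|_{a=vw}$. At $a=vw$, the product $(a/v;q)_{j+l}(a/w;q)_{j+k}$ in \eqref{eq:expansion} becomes $(v;q)_k(w;q)_l\cdot(q^kv;q)_j(q^lw;q)_j$. Hence \eqref{eq:op1} gives
\begin{equation}\label{eq:two-values}
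F^R|_{a=0}=\e(\A^\circ)h^R,\qquad G^R=\e(\A)\Lambda h^R.
\end{equation}
Apply \eqref{eq:two-values} to a singular germ $R$ and to its blow-up. Then \eqref{eq:op2} and \eqref{eq:op3} yield
\begin{equation}\label{eq:G-rec}
G^R=\begin{cases}\e(\X)\,v^n\,G^B,&d=2,\\\e(\X)\e(\Y)\,\Theta\,G^B,&d=3.\end{cases}
\end{equation}

The operator $\A^\circ$ is a divided difference:
\[
\A^\circ h=\frac{w^{\delta+1}P^\circ(v)h(qv,w)-v^{\delta+1}P^\circ(w)h(v,qw)}{w-v}.
\]
It preserves the symmetric polynomials in $\Z[z^{\pm1}][v,w]$, so $F^R_n|_{a=0}$ is such a polynomial by induction on $\delta$. It follows from the definition that $F^R_n$ has poles only at $v=0$, $w=0$ and $p=z^i$ with $|i|<n$.

\begin{remark}
For a double point, \eqref{eq:op2} with $P^\circ$ reads
\[
H_{R,n}=\sum_j\qbinom nj\frac{(\epsilon_1tz)_n}{(\epsilon_1tz)_j}(tu)^jz^{j^2}H_{B,j}.
\]
Iterating this shows that Theorem~\ref{thm:main} contains Theorem~\ref{thm:known}.
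\end{remark}

\subsection{The specialization to the normalization}
The sequence $G^R$ is a matrix integral. Let $I\subseteq K$ be a lattice with $\vol I=z^b$. For $k\ge n$, $v=z^\sigma$ and $w=z^k/v$, define
\begin{equation}\label{eq:cG}
\cG^I_n(v,w):=[z^k]^\circ_n\,v^{-bn}J_n(I^k;v)=w^{bn}\frac{[v]_n}{(z^k;q)_n}\,\E\,\|g\|^{\sigma-k}.
\end{equation}
Here $g$ is Haar-random in $\Mat_{n\times k}(I)$, and the last expression requires $\sigma>n-1$.

\begin{proposition}\label{prop:G}
If $R$ has total multiplicity at most three, then $\cG^R_n=G^R_n$ whenever $vw=z^k$ with $k\ge n$.
\end{proposition}

\begin{proof}
Scaling $I$ by an element of $K^\times$ does not change $\cG^I$. By Lemma~\ref{lem:FE},
\[
\cG^I(v,w)=\cG^{I^\perp}(w,v).
\]
Suppose that $I$ is a local ring with maximal ideal $\mathfrak n$ and residue field $\Fq$. Gaussian elimination replaces $(n,k,v)$ by $(n-r,k-r,q^rv)$ and fixes $w$. Inserting $\pi_{n,k}(r)$ in \eqref{eq:cG} gives
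\[
\cG^I_n(v,w)=\sum_r\qbinom nrw^{br}[v]_r\,(q^rv)^{n-r}\,\cG^{\mathfrak n}_{n-r}(q^rv,w).
\]
That is, $\cG^I=\e(\X_b)\,v^n\,\cG^{\mathfrak n}$.

We now use induction on $\delta$. The function $J_n$ is multiplicative over the factors of $R$ and equals $1$ on regular ones, so we may assume that $R$ is a singular germ. If $d=2$, then $\m\simeq B$ and $\cG^R=\e(\X)v^n\cG^B$. If $d=3$, then $\m^\perp\simeq A$, whose maximal ideal is isomorphic to $B$ by Lemma~\ref{lem:blowup}(d). Since $B^\perp\simeq B$, we obtain $\cG^{\m}=\e(\Y_{\delta-1})w^n\cG^B$. As $v^n\Y_{\delta-1}=\Y_\delta v^n$, it follows that
\[
\cG^R=\e(\X_\delta)\,v^n\,\e(\Y_{\delta-1})\,w^n\,\cG^B=\e(\X)\e(\Y)\,\Theta\,\cG^B.
\]
These are the recursions \eqref{eq:G-rec}.
\end{proof}

\begin{proposition}\label{prop:tilde}
For a germ of multiplicity at most three,
\[
[v]_n\Phi_{\tl R^n}(v,a)=z^{-\delta n^2}(a;q)_n\,F^R_n(v,z^n;a).
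\]
\end{proposition}

\begin{proof}
By Solomon's formula, the left side is the finite sum of $v^{\ell(\tl R^n/L)}(a;q)_{\mu(L)}$ over the lattices with $\tl RL=\tl R^n$. Thus both sides are polynomials in $a$ with coefficients rational in $v$. It suffices to compare them at $(v,a)=(z^{k-i},z^k)$, for each $i\ge n$ and all large $k$.

By Lemma~\ref{lem:matlis}, $\Phi_{\tl R^n}(v,a)=\E\,\|g\|^{-n}$, where $g$ is random in $\Mat_{i\times k}(R)$. Put $v'=z^{k-n}$ and $w=z^n$, so that $a=v'w=v'z^n$. Proposition~\ref{prop:G} in level $i$, followed by \eqref{eq:nodes}, gives
\[
\Phi_{\tl R^n}(v,a)=\frac{(a;q)_i}{w^{\delta i}[v']_i}F^R_i(v',w;a)=\frac{(a;q)_i\,[v']^\circ_{i-n}}{w^{\delta n}[v']_i}F^R_n(v,w;a).
\]
No pole is met when $k$ is large. Finally, $(a;q)_i=(a;q)_n(v';q)_{i-n}$ and $[v']_i=[v']_{i-n}[v]_n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:master}}
Part (a) is the symmetry of $F^R_n$, read through \eqref{eq:HF}. Part (b) follows from Theorem~\ref{thm:main} and from Proposition~\ref{prop:tilde} at $a=0$.

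\smallskip\noindent\emph{Polynomiality and part \textup{(c)}.}
By \eqref{eq:HF}, $H_{R,n}$ is a Laurent polynomial with integer coefficients. Let $R$ be singular, so that $\delta\ge1$. Since
\[
u^lz^{\binom l2}(\epsilon u^{-1};z^{-1})_l=\prod_{i=0}^{l-1}(uz^i-\epsilon),
\]
the function $(tuz)_\infty K^\delta_{n,j,l}$ is holomorphic for $|z|<1$. On a polydisc $|z|\le\theta<1$, $|t|,|u|\le C$, it converges uniformly as $n\to\infty$. There it is bounded by $C_1^{1+j+l}\theta^{j^2+l^2}$, with $C_1$ independent of $n,j,l$. By induction, the $H_{B,j}$ are polynomials that are uniformly bounded on the polydisc. So $(tuz)_\infty H_{R,n}$ is holomorphic and converges locally uniformly.

In particular, $H_{R,n}$ is holomorphic at the origin, hence a polynomial. The maximum principle, applied on small circles that avoid the zeros of $(tuz)_\infty$, shows that $H_{R,n}$ also converges locally uniformly. Its coefficients are integers, so they stabilize.

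\smallskip\noindent\emph{Parts \textup{(d)} and \textup{(f)}.}
Part (d) follows by induction from
\[
K^\delta_{1,0,0}=\frac{P^\circ(zt)}{1-ztu},\qquad K^\delta_{1,1,0}=ztu^2,\qquad K^\delta_{1,0,1}=-\frac{(ztu)^{\delta+1}P^\circ(u^{-1})}{1-ztu}.
\]
Let $z=\zeta_r$, $r\mid n$ and $k=n-j-l$. The Gaussian multinomial coefficient in \eqref{eq:K} vanishes unless $r$ divides $j$ and $l$, and then it equals $\binom{n/r}{k/r,\,j/r,\,l/r}$. Use $(x;\zeta_r^{\pm1})_r=1-x^r$ in $D_{k,l}$ and in $[v]^\circ_k[w]^\circ_l$. The factorization of Section~\ref{sec:proof-main} then gives
\[
K^\delta_{n,j,l}=\binom{n/r}{k/r,\,j/r,\,l/r}(K^\delta_{1,0,0})^{k/r}(K^\delta_{1,1,0})^{j/r}(K^\delta_{1,0,1})^{l/r},
\]
with $(z,t,u,\epsilon_i)$ replaced by $(1,t^r,u^r,\epsilon_i^r)$ on the right. Part (f) follows by induction and the multinomial theorem.

\smallskip\noindent\emph{Part \textup{(e)}.}
By (a) and (b), $q^{\delta n^2}H_{R,n}(q^{-1},1,1)$ is the number of lattices with $\tl RL=\tl R^n$. This number equals $\sum_{[L]}1/\vol(\Aut L)$, where $\GL_n(\tl R)$ has volume $1$.

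Suppose that $f=f_1f_2$, and let $R_i=S/(f_i)$ have total ring of fractions $K_i$. The lattices $L$ with given intersection $L_1=L\cap K_1^n$ and given projection $L_2\subseteq K_2^n$ correspond to the elements of $\Hom_S(L_2,K_1^n/L_1)$. The square presentation matrix of $L_2$ has determinant $f_2^n$, up to a unit. So this group has order $|R_1/f_2R_1|^{n^2}=q^{(\delta-\delta_1-\delta_2)n^2}$, where $\delta_i$ belongs to $R_i$. The map $L\mapsto(L_1,L_2)$ is $\GL_n(K)$-equivariant, and therefore
\[
H_{R,n}(z,1,1)=H_{R_1,n}(z,1,1)\,H_{R_2,n}(z,1,1)
\]
at $z=q^{-1}$. Unramified extensions of degree prime to $6$ do not change these polynomials, so the identity holds for all $z$. We may thus assume that $R$ is a singular domain. There are three cases.

If $P(x)=1-x$, then $H_{R,n}$ is the polynomial of $y^d=x^b$ for some $b>d$ prime to $d$. Indeed, the blow-up of a triple point contains an element of valuation $3$, so it has $\delta=1$ if it is a double point. The product formula of \cite{HJO,HLO} for $(z)_\infty\zetahat_R(0)$, valid for every $q$, gives (e) with
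\[
\rho(i)=\min\{d,\operatorname{dist}(di,(d+b)\Z)\}-1+1_{(d+b)\mid i}.
\]

If $P(x)=1-x^2$, then Theorem~\ref{thm:known} and Bressoud's identity \cite{Bre} give
\[
H_{R,\infty}(z,1,1)=\frac{(z^2;z^2)_\infty(z^{\delta+1};z^{\delta+1})^2_\infty}{(z)^2_\infty(z^{2\delta+2};z^{2\delta+2})_\infty}.
\]

If $P(x)=1-x^3$, then $R$ is resolved by $m$ blow-ups of triple points. Put
\[
b^R_{\alpha,\beta}:=\frac{z^{-\delta\alpha\beta}\,G^R_{\alpha+\beta}(z^\alpha,z^\beta)}{(z)_{\alpha+\beta}(z^3;z^3)_\alpha(z^3;z^3)_\beta}=\frac{F^R_\beta(1,z^\beta;z^{\alpha+\beta})}{(z)_{\alpha+\beta}(z)_\alpha(z^3;z^3)_\beta},
\]
where the second equality is \eqref{eq:nodes}. Since $[z^\alpha]_k=0$ for $k>\alpha$, the recursion \eqref{eq:G-rec} and its initial value become
\[
b^R_{\alpha,\beta}=\sum_{i=0}^\alpha\sum_{j=0}^\beta\frac{z^{i^2-ij+j^2}}{(z)_{\alpha-i}(z)_{\beta-j}}\,b^B_{i,j},\qquad b^{\tl R}_{i,j}=\frac{(z^3;z^3)_{i+j}}{(z)^2_{i+j}(z^3;z^3)_i(z^3;z^3)_j}.
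\]
Letting $\alpha\to\infty$ and then $\beta\to\infty$, we get
\begin{align*}
\frac{H_{R,\infty}(z,1,1)}{(z^3;z^3)_\infty}&=\sum_{\substack{i_1\ge\cdots\ge i_m\ge0\\j_1\ge\cdots\ge j_m\ge0}}\frac{z^{\sum_r(i_r^2-i_rj_r+j_r^2)}\,b^{\tl R}_{i_m,j_m}}{\prod_{r<m}(z)_{i_r-i_{r+1}}(z)_{j_r-j_{r+1}}}\\
&=\frac{(z^{m+1};z^{m+1})^3_\infty}{(z)^3_\infty(z^{3m+3};z^{3m+3})_\infty}.
\end{align*}
The last equality is the $\mathrm A_2$ identity of Andrews, Schilling and Warnaar for the modulus $3m+3$ \cite[Section~5]{ASW}.\qed

\section{Cubic orders and higher multiplicity}\label{sec:cubic}

\subsection{All cubic orders}
Let $\mathcal O$ be a complete discrete valuation ring with uniformizer $\varpi$ and residue field $\Fq$. A \emph{cubic order} is a reduced commutative $\mathcal O$-algebra that is free of rank three. By the correspondence with binary cubic forms (see \cite[Sections~4 and~5]{GaGS}), it has the form $\mathcal O+\varpi^rR$ for a Gorenstein cubic order $R$. Such an $R$ is a product of germs of total multiplicity at most three.

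For a cubic order $C$, form $\Sigma$ with $C$-bilinear maps and put
\[
\beta^C_{n,n'}:=\frac{\Sigma_{C^n,C^{n'}}(tz^{n+n'})}{(z)_n(z)_{n'}(tz)_{n+n'}}.
\]
The series $\Sigma$ is multiplicative over local factors. By \eqref{eq:matlis},
\[
\zetahat_{C,n}(s)=(z)_n(z)_\infty(tz)_\infty\lim_{n'\to\infty}\beta^C_{n,n'}.
\]
Section~\ref{sec:proof-main} shows that \eqref{eq:F} is the restriction of $F^R_n$ to $vw=z^n$. Hence, for Gorenstein $C$ and $a=tz^{n+n'}$,
\[
\Sigma_{C^n,C^{n'}}(a)=\frac{t^{\delta n}(a;q)_n}{[tz^n]_n}\,F^C_n(tz^n,t^{-1};a).
\]
The next recursion then determines $\zetahat_{C,n}(s)$ for every cubic order.

\begin{proposition}
If $C'$ is a cubic order and $C=\mathcal O+\varpi C'$, then
\[
\beta^C_{n,n'}=\sum_{i=0}^n\sum_{j=0}^{n'}\frac{t^{i+j}z^{(i-j)^2}}{(z)_{n-i}(z)_{n'-j}}\,\beta^{C'}_{i,j}.
\]
\end{proposition}

\begin{proof}
Both sides converge near $t=0$, so we may take $t=z^{k-n-n'}$ with $k$ large. The ring $C$ is local with maximal ideal $\varpi C'$, which has index $q$ in $C$ and index $q^3$ in $C'$. Put $k_1=k-n+i$ and $k_2=k_1-n'+j$. Formula \eqref{eq:expect} and Gaussian elimination, applied to each argument in turn, give
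\begin{align*}
\Sigma_{C^{n'},C^n}(z^k)&=\sum_i\pi_{n,k}(n-i)\,q^{in'}\,\Sigma_{C^{n'},C'^i}(z^{k_1}),\\
\Sigma_{C'^i,C^{n'}}(z^{k_1})&=\sum_j\pi_{n',k_1}(n'-j)\,q^{3ij}\,\Sigma_{C'^i,C'^j}(z^{k_2}).
\end{align*}
The last $\Sigma$ is formed over $C'$, and the others over $C$. We have $z^{k_2}=tz^{i+j}$, and the product of the two coefficients is
\[
\qbinom ni\qbinom{n'}j\frac{(tz)_{n+n'}}{(tz)_{i+j}}\,t^{i+j}z^{(i-j)^2}.\qedhere
\]
\end{proof}

\subsection{Multiplicity four and more}
Proposition~\ref{prop:three} and Theorem~\ref{thm:expansion} hold for every germ. They reduce the computation of $\zetahat_{R,n}(s)$ to that of polynomials $h_j$ of degree at most $(d-3)j$ in $a$. By Lemma~\ref{lem:blowup}, the coefficient of $a^{(d-3)j}$ is again a monomial multiple of $\nu^B_{B^j}$. For $d\ge4$ we have not determined the other $(d-3)j$ coefficients, and we do not know whether they depend only on the multiplicities and residue fields of the infinitely near points.

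\end{document}
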